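\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniform convergence of discrete curvatures\\ on universal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every closed surface carries one sequence of triangulations on which the angle defect, the discrete mean curvature, the discrete shape operator, and the cotangent Laplacian converge uniformly, for all smooth immersions of the surface at once. The shape regular sequences with this property are characterized by a binary quartic form attached to each vertex. Our error bounds are linear in the edge length, and this order is optimal unless the Euler characteristic vanishes.
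\end{abstract}

\section{Introduction}

Polyhedral surfaces have curvatures of their own. Gauss curvature sits in the angle defects, mean curvature and the shape operator sit in the dihedral angles, and the Laplacian is given by the cotangent formula \citep{PP93}. For well-shaped polyhedra inscribed in a smooth surface, these objects converge as measures \citep{Fu93,CM06} or in weak Sobolev norms \citep{Dz88,HPW06}. In practice, however, one divides them by an area at each vertex and reads the quotient as a \emph{value} of the smooth curvature. On general meshes this quotient does not converge to the right limit \citep{MW00,BCM03,XXS05}, not even in $L^2$ \citep{HPW06}.

On which meshes, then, do the classical curvatures converge at every vertex? Three classes are known: (i) meshes of valence six that are smooth images of a planar lattice \citep{Xu04,Xu06a}, (ii) meshes inscribed in a round sphere \citep{Xu06b}, and (iii) nets of curvature lines, for which \citet{BPW10} proved uniform convergence of edge-based principal curvatures. By Euler's formula, a mesh of type (i) can cover a closed surface only if the Euler characteristic is zero. Symmetry does not help at the vertices of other valence that are needed otherwise: when the neighbors form a regular polygon, the usual quotients of the angle defect are in general correct only for the hexagon \citep{BCM03,XX09}. Classes (ii) and (iii) are tied to one particular immersion. To our knowledge, it has remained open whether a general closed surface admits \emph{any} sequence of inscribed polyhedra whose curvatures converge uniformly.

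\paragraph*{Uniform convergence on universal triangulations}
We show that such a sequence always exists, and that it can be chosen before the immersion is known. Write $K_p$, $H_p$, $S_p$, and $L_p$ for the integrated Gauss curvature, mean curvature, shape operator, and cotangent Laplacian of an inscribed polyhedron at a vertex $p$. Let $A_p$ and $A_p^\circ$ be the barycentric and the circumcentric area of $p$. These standard quantities, recalled in Section~\ref{sec:def}, involve only $p$ and its direct neighbors.

\begin{theorem}[Universal triangulations]\label{thm:universal}
Every closed smooth surface $M$ has a shape regular sequence of triangulations $\T_n$, with all edge lengths comparable to $1/n$, that has the following property. For \emph{every} smooth immersion $f:M\to\E^3$ there is a constant $C$ such that
\begin{equation}\label{eq:main}
\begin{gathered}
\Big|\frac{K_p}{A_p}-K(p)\Big|+\Big|\frac{H_p}{A_p}-H(p)\Big|+\Big\|\frac{S_p}{A_p}-S(p)\Big\|\le\frac Cn\ ,\\
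\Big|\frac{L_pu}{A_p}-\Delta u(p)\Big|\le\frac Cn\,\|u\|_{C^3}
\end{gathered}
\end{equation}
for all large $n$, all vertices $p$ of $\T_n$, and all $u\in C^3(M)$. The same holds with $A_p^\circ$ in place of $A_p$.

Combinatorially, $\T_n$ can be taken to be the $n$-fold regular subdivision of any smooth triangulation of $M$ whose valences are at least five. Conversely, in a shape regular sequence with the above property, only finitely many members have a vertex of valence less than five.
\end{theorem}

We add three comments.
\begin{itemize}
\item The theorem gives uniform convergence of both principal curvatures, umbilics included, and of the cotangent mean curvature vector $L_pf/A_p$. The constant $C$ depends on $f$ only through an upper bound for $\|f\|_{C^3}$ and a lower bound for $df$. Convergence therefore persists when the mesh is carried along by a smooth deformation.

\item \citet{BPW10} asked for a way to dispense with exact knowledge of the vertices of a curvature line net. Theorem~\ref{thm:universal} uses no information about curvature lines at all. It also covers surfaces on which fine nets do not exist. In a net, the curvature lines through a non-umbilical vertex consist of finitely many edges. Hence no vertex can lie on the lines that spiral towards a hyperbolic closed curvature line, and such closed lines persist under perturbation \citep{SG82}.

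\item The vertices of valence other than six are given special, non-regular shapes. For instance, all four quotients converge at a vertex whose five neighbors have, in some chart centered at it, the coordinates
\begin{equation}\label{eq:pentagon}
(2,0),\quad(2,3),\quad(0,3),\quad(-1,0),\quad(0,-1)
\end{equation}
times a factor that tends to zero.
\end{itemize}

These shapes come from an exact description of the leading error. Let $v_1,\dots,v_d\in T_pM$ point to the neighbors of $p$ in cyclic order, and let $\eps_p$ be their maximal length. We define a quartic form on covectors $\ell$ by
\begin{equation}\label{eq:W}
W_p(\ell)=\sum_{j=1}^d\frac{\ell(v_j)\,\ell(v_{j+1})\,\ell(v_{j+1}-v_j)^2}{\det(v_j,v_{j+1})}\ .
\end{equation}
The leading errors of all four quantities are contractions of this one form (Theorem~\ref{thm:local}). Whether it vanishes does not depend on a metric, and this is what makes universal triangulations possible.

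\begin{theorem}[Criterion]\label{thm:criterion}
For a shape regular sequence of triangulations of $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\max_p\|W_p\|/\eps_p^2\to0$.
\item[(b)] $K_p/A_p\to K$ uniformly, for every smooth immersion.
\item[(c)] $H_p/A_p\to H$ uniformly, for every smooth immersion.
\item[(d)] $S_p/A_p\to S$ uniformly, for every smooth immersion.
\item[(e)] $L_pu/A_p\to\Delta u$ uniformly, for every smooth immersion and every smooth $u$.
\end{enumerate}
Each of (b)--(e) still implies (a) if the areas $A_p$ are replaced by arbitrary nonzero numbers of size $O(\eps_p^2)$, which may depend on the immersion.
\end{theorem}

If the immersion is given in advance, then the triangles can also be made acute. The cotangent Laplacian then has all the structural properties listed by \citet{WMKG07}, including positive weights, and converges pointwise as well.

\begin{theorem}[Acute triangulations]\label{thm:acute}
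For every smooth immersion $f$ of a closed oriented surface into $\E^3$ there are $\delta>0$ and a shape regular sequence $\T_n$, with edge lengths comparable to $1/n$, such that all angles of the inscribed polyhedra are at most $\frac\pi2-\delta$ and \eqref{eq:main} holds for $f$ with $A_p^\circ$ in place of $A_p$.
\end{theorem}

On the torus and the Klein bottle, meshes of type (i) converge quadratically. On all other closed surfaces there is a topological obstruction to beating the linear order.

\begin{theorem}[Optimality]\label{thm:optimal}
If $\chi(M)\ne0$, then for every shape regular sequence of triangulations of $M$ there is a smooth immersion for which $\max_p\eps_p^{-1}|H_p/A_p-H(p)|$ does not tend to zero.
\end{theorem}

\paragraph*{Alternative approaches and earlier work}
Pointwise convergence can also be obtained by changing the estimator. One may fit polynomials \citep{CP05}, correct the angle defect at regular vertices \citep{XX09}, or average over a growing number of vertices \citep{BSW08,HP11}. We keep the classical formulas, and with them identities such as the Gauss--Bonnet theorem, and choose only the mesh. Our results concern surfaces; we do not know whether they extend to higher dimensions.

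Several of our tools have a history. \citet{BCM03} expanded the angle defect as a quadratic polynomial in the principal curvatures; see also \citet{Bo07}. The bilinear form in Section~\ref{sec:mixed} is essentially Minkowski's mixed area. Its exactness on lattices underlies class (i), as well as the consistency of the discrete Monge--Amp\`ere measure \citep{NZ19}. Piecewise uniform meshes are familiar from finite element superconvergence \citep{LX85}. Theorem~\ref{thm:acute} starts from the triangulations of \citet{CdVM90}, whose construction was also used by \citet{Wa26} to obtain acute regular subdivisions.

\section{Discrete curvatures from vertex stars}\label{sec:def}

Throughout, $M$ is a connected closed smooth surface, not necessarily orientable. For an immersion $f$ and a local orientation, $N$ denotes the unit normal. We regard the fundamental forms $\I$ and $\II$ as quadratic forms, with the sign for which the surface is, to second order, the graph of $\frac12\II$ over its tangent plane. The shape operator $S$ is extended to $\E^3$ by $SN=0$, and $H=\frac12\tr S$. Reversing the orientation changes the signs of $S$, $H$, and their discrete versions alike.

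\subsection{Curvatures of inscribed polyhedra}

Let $p$ be a vertex of a simplicial triangulation of $M$, with neighbors $p_1,\dots,p_d$ in positive cyclic order, and put $e_j=f(p_j)-f(p)$. Let $N_j$ be the unit normal of the flat triangle spanned by $e_j$ and $e_{j+1}$, and let $\gamma_j$ be its angle at $f(p)$. The signed dihedral angle $\theta_j$ between $N_{j-1}$ and $N_j$ satisfies $N_{j-1}\times N_j=\sin\theta_j\,e_j/|e_j|$. Let $\nu_j$ be a unit vector orthogonal to $e_j$ and to $N_{j-1}+N_j$. Finally, let $c_j=\frac12(\cot\alpha_j+\cot\alpha_j')$, where $\alpha_j,\alpha_j'$ are the angles opposite to $e_j$. We set
\begin{align*}
K_p&=2\pi-\sum_j\gamma_j\ , & L_pu&=\sum_jc_j\big(u(p_j)-u(p)\big)\ ,\\
H_p&=\frac14\sum_j\theta_j|e_j|\ , & S_p&=\frac12\sum_j\theta_j|e_j|\,\nu_j\otimes\nu_j\ ,\\
A_p&=\frac16\sum_j|e_j\times e_{j+1}|\ , & A_p^\circ&=\frac14\sum_jc_j|e_j|^2\ .
\end{align*}
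Here $H_p=\frac12\tr S_p$ is Steiner's mean curvature, with each edge shared equally by its endpoints. The tensor $S_p$ is a version of the normal cycle tensor \citep{CM06,HP04}. If the triangles are acute, then $A_p^\circ$ is the Voronoi area of $p$. Replacing $\theta_j$ by $2\sin\frac{\theta_j}2$ or $2\tan\frac{\theta_j}2$ changes $H_p$ and $S_p$ by $O(\eps_p^4)$ and affects none of our results.

\subsection{A local error formula for discrete curvatures}

\begin{definition}[star]
A \emph{star} of valence $d$ in an oriented Euclidean plane $V$ is a cyclic sequence $\sigma=(v_1,\dots,v_d)$ such that all $a_j:=\det(v_j,v_{j+1})$ are positive and the angles between consecutive vectors add up to $2\pi$. Its \emph{size} is $\eps=\max_j|v_j|$ and its \emph{area} is $A_\sigma=\frac16\sum_ja_j$. It is \emph{$\rho$-regular} if $a_j\ge\eps^2/\rho$ for all $j$. Its \emph{quartic} $W_\sigma$ is given by \eqref{eq:W}, and $\sigma$ is \emph{balanced} if $W_\sigma=0$.
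\end{definition}

A $\rho$-regular star has $|v_j|\ge\eps/\rho$ and $d\le2\pi\rho$, so the $\rho$-regular stars of size one form a compact set. Both $A_\sigma$ and $W_\sigma$ are smooth and homogeneous of degree two in $\sigma$. Consequently,
\begin{equation}\label{eq:perturb}
\text{moving the $v_j$ by $O(\eps^2)$ changes $A_\sigma$ and $W_\sigma$ by $O(\eps^3)$.}
\end{equation}
A change of inner product multiplies $W_\sigma$ by a positive number. Writing $W(\ell)=\sum W^{abcd}\ell_a\ell_b\ell_c\ell_d$ with symmetric coefficients, we put
\[
W(P,Q)=\sum W^{abcd}P_{ab}Q_{cd}
\]
for quadratic forms $P,Q$ on $V$, so that $W(\ell^2,\ell^2)=W(\ell)$. We identify quadratic forms with symmetric endomorphisms. If $J$ denotes rotation by $\frac\pi2$, then the form $Q^*(v):=Q(Jv)$ equals $(\tr Q)\,\I-Q$.

\paragraph*{Shape regular sequences}
Fix an auxiliary Riemannian metric on $M$. To a vertex $p$ we assign $\sigma_p=(\exp_p^{-1}p_j)_j$, with size $\eps_p$ and quartic $W_p$. A sequence of triangulations is \emph{shape regular} if $\max_p\eps_p\to0$ and there is a $\rho$ such that every $\sigma_p$ is a $\rho$-regular star for one of the orientations of $T_pM$. Using another metric moves the vectors by $O(\eps_p^2)$, so the choice matters only for the value of $\rho$ and for finitely many members.

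A \emph{limit star} of the sequence is a limit in $TM$ of rescaled stars $\sigma_{p_n}/\eps_{p_n}$, where $p_n$ is a vertex of $\T_n$ and $n$ runs through a subsequence. By compactness, every sequence of vertices gives rise to a limit star. Thus condition (a) of Theorem~\ref{thm:criterion} says that all limit stars are balanced.

\begin{theorem}[Local error formula]\label{thm:local}
Let $f$ be a smooth immersion, and let $p$ be a vertex whose star is $\rho$-regular and of sufficiently small size $\eps$. Let $W$ be its quartic with respect to the inner product $\I$. Then $A_p$ is comparable to $\eps^2$, and
\begin{align*}
K_p&=A_pK(p)-\tfrac18W(\II,\II)+O(\eps^3)\ ,\\
H_p&=A_pH(p)-\tfrac18W(\I,\II)+O(\eps^3)\ ,\\
S_p&=A_pS(p)-\tfrac14R+O(\eps^3)\ ,\\
L_pu&=A_p\Delta u(p)-\tfrac14W(\I,\nabla^2u)+O(\eps^3\|u\|_{C^3})\ ,\\
A_p^\circ&=A_p-\tfrac18W(\I,\I)+O(\eps^3)\ ,
\end{align*}
where $R$ is the symmetric endomorphism of the tangent plane with $\tr(RQ)=W(\II,Q^*)$ for all $Q$. The constants and the threshold for $\eps$ depend only on the auxiliary metric, on $\rho$, on $\|f\|_{C^3}$, and on a lower bound for $df$.
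\end{theorem}

The criterion follows from this formula because the local geometry of an immersion can be prescribed at will.

\begin{lemma}\label{lem:jets}
Let $P$ be a positive definite quadratic form, $Q$ a quadratic form, and $\Gamma$ a cubic form on $T_pM$. There is a smooth immersion of $M$ with $\I=P$ at $p$ that is, near $p$, the graph of $\frac12Q(w)+\Gamma(w)+O(|w|^4)$ over its tangent plane.
\end{lemma}
\begin{proof}
Every closed surface immerses into $\E^3$. After an affine map, $f(p)=0$, the tangent plane is $\{z=0\}$, and $\I=P$ at $p$. Now compose with the diffeomorphism $(x,y,z)\mapsto(x,y,z+\varphi(x,y))$, for a suitable polynomial $\varphi$ with terms of degree two and three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:local}, (a) implies (b)--(e). For the converse, let $\sigma$ be a limit star arising from vertices $p_n\to p$. Take an immersion with $\I=P$ and $\II=Q$ at $p$.

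If $Q=\ell^2$, then $K(p)=0$. Condition (b), with any normalization of size $O(\eps^2)$, then gives $K_{p_n}/\eps_{p_n}^2\to0$. By Theorem~\ref{thm:local}, this means $W_\sigma(\ell)=0$.

Next, let $Q$ be trace-free with respect to $P$, and let $u=f\cdot N(p)$, whose Hessian at $p$ is $Q$. Then $H(p)=\Delta u(p)=0$, and in the same way each of (c), (d), and (e) gives $W_\sigma(P,Q)=0$. For independent covectors $\ell,m$ and $t>0$, the choice $P=\ell^2+tm^2$, $Q=\ell^2-tm^2$ yields $W_\sigma(\ell)=t^2W_\sigma(m)$. Letting $t\to0$, we again find $W_\sigma=0$.
\end{proof}

\section{Proof of local error formula}

We first study a bilinear form attached to a planar star (Section~\ref{sec:mixed}). We then show that, to leading order, each of the five quantities in Theorem~\ref{thm:local} is a value of this form (Section~\ref{sec:estimates}).

\subsection{Mixed areas of a star}\label{sec:mixed}

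Fix a star $\sigma$. Given heights $h\in\R^d$, let $g_j$ be the gradient of the linear function with values $h_j,h_{j+1}$ at $v_j,v_{j+1}$. Since $g_j-g_{j-1}$ is orthogonal to $v_j$, we can write
\begin{equation}\label{eq:jump}
g_j-g_{j-1}=s_j(h)\,Jv_j\ .
\end{equation}
Put $b_j=\det(v_{j-1},v_{j+1})$, so that $a_jv_{j-1}+a_{j-1}v_{j+1}=b_jv_j$. Pairing \eqref{eq:jump} with $v_{j+1}$ gives
\[
s_j(h)=\frac{h_{j-1}}{a_{j-1}}+\frac{h_{j+1}}{a_j}-\frac{b_jh_j}{a_{j-1}a_j}\ .
\]
Hence the form
\begin{equation}\label{eq:beta}
\beta(h,k):=\sum_js_j(h)\,k_j=\sum_j\Big(\frac{h_jk_{j+1}+h_{j+1}k_j}{a_j}-\frac{b_jh_jk_j}{a_{j-1}a_j}\Big)
\end{equation}
is symmetric. It is twice the mixed area of the two polygons of gradients. We apply $s_j$ and $\beta$ to functions on $V$ by taking their values at the $v_j$. By \eqref{eq:jump}, $\beta(\ell,\cdot)=0$ for every linear form $\ell$.

\begin{proposition}\label{prop:mixed}
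For all quadratic forms $P$ and $Q$,
\[
\beta(P,Q)=4A_\sigma\,D(P,Q)-W_\sigma(P,Q)\ ,\qquad\text{where}\quad D(P,Q):=\tr P\,\tr Q-\tr(PQ)\ .
\]
\end{proposition}

Note that $D(Q,Q)=2\det Q$, that $D(\I,Q)=\tr Q$, and that $D(P,Q^*)=\tr(PQ)$.

\begin{proof}
Choose any positive orthonormal coordinates, and write $v_j=(x_j,y_j)$. For the heights $h_j=x_j^2$, the second component of $g_j$ is $\eta_j=x_jx_{j+1}(x_{j+1}-x_j)/a_j$. By \eqref{eq:jump}, $\eta_j-\eta_{j-1}=s_j(h)x_j$. Summation by parts yields
\[
\beta(x^2,x^2)=\sum_jx_j(\eta_j-\eta_{j-1})=-\sum_j\eta_j(x_{j+1}-x_j)=-W_\sigma(x^2,x^2)\ .
\]
Since the coordinates were arbitrary, the quadratic polynomial $Q\mapsto\beta(Q,Q)+W_\sigma(Q,Q)$ vanishes on the circular cone $\det Q=0$. It is therefore a multiple of $\det Q$, and by polarization $\beta+W_\sigma=cD$ for some $c\in\R$.

To find $c$, we subtract the value at $(xy,xy)$ from the value at $(x^2,y^2)$. For $W_\sigma$ the difference is zero, by the symmetry of its coefficients. For $D$ it is $\frac32$. For $\beta$, by \eqref{eq:beta}, it is $\sum_j(x_jy_{j+1}-x_{j+1}y_j)^2/a_j=6A_\sigma$. Thus $c=4A_\sigma$.
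\end{proof}

\subsection{Estimates for integrated curvatures}\label{sec:estimates}

We work under the assumptions of Theorem~\ref{thm:local} and identify $T_pM$ with its image under $df$. Split
\[
e_j=w_j+z_jN
\]
into tangential and normal parts. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
w_j=v_j+O(\eps^2)\ ,\qquad z_j=\tfrac12\II(w_j)+O(\eps^3)\ .
\end{equation}
For small $\eps$, the vectors $w=(w_j)$ thus form a star with a regularity constant that is under control. We denote its data by $a_j$, $b_j$, $s_j$, $\beta_w$, $A_w$, and $W_w$. The coefficients of $s_j$ and $\beta_w$ are $O(\eps^{-2})$.

\begin{lemma}\label{lem:leading}
With the above notation,
\begin{align*}
A_p&=A_w+O(\eps^4)\ , & A_p^\circ&=\tfrac18\beta_w(\I,\I)+O(\eps^4)\ ,\\
K_p&=\tfrac12\beta_w(z,z)+O(\eps^4)\ , & L_pu&=\tfrac14\beta_w(\I,\nabla^2u)+O(\eps^3\|u\|_{C^3})\ ,\\
H_p&=\tfrac14\beta_w(z,\I)+O(\eps^4)\ , & S_p&=\tfrac12\textstyle\sum_js_j(z)\,Jw_j\otimes Jw_j+O(\eps^3)\ .
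\end{align*}
\end{lemma}

\begin{proof}
We have $e_i\cdot e_j=w_i\cdot w_j+z_iz_j$, and $z_iz_j=O(\eps^4)$. Hence the spatial and the planar triangles have areas and squared side lengths that differ by $O(\eps^4)$, and angles that differ by $O(\eps^2)$. This proves the claim for $A_p$.

For the heights $\frac12|w_j|^2$, the gradient $g_j$ is the circumcenter of the $j$th planar triangle. By \eqref{eq:jump}, $\frac12s_j(\I)$ is then the signed length of the dual edge divided by $|w_j|$, which is the planar cotangent weight. So $c_j=\frac12s_j(\I)+O(\eps^2)$, and the claim for $A^\circ_p$ follows. Projection to the tangent plane is a chart whose Christoffel symbols vanish at $p$. Therefore
\[
u(p_j)-u(p)=du(w_j)+\tfrac12\nabla^2u(w_j)+O(\eps^3\|u\|_{C^3})\ .
\]
Since $\beta_w(\I,du)=0$, we obtain the claim for $L_pu$.

Let $\bar\gamma_j$ be the angle between $w_j$ and $w_{j+1}$. Expanding $\cos\gamma_j=e_j\cdot e_{j+1}/(|e_j||e_{j+1}|)$ to first order in the products $z_iz_k$ gives
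\[
\gamma_j=\bar\gamma_j-\frac{z_jz_{j+1}}{a_j}+\frac{\cot\bar\gamma_j}2\Big(\frac{z_j^2}{|w_j|^2}+\frac{z_{j+1}^2}{|w_{j+1}|^2}\Big)+O(\eps^4)\ .
\]
Now $\sum_j\bar\gamma_j=2\pi$, and $\cot\bar\gamma_{j-1}+\cot\bar\gamma_j=|w_j|^2b_j/(a_{j-1}a_j)$. Summing over $j$ and comparing with \eqref{eq:beta} proves the claim for $K_p$.

Finally, let $g_j=O(\eps)$ be the gradients for the heights $z$. Then $N_j=(N-g_j)/\sqrt{1+|g_j|^2}$. The vector $(N-g_{j-1})\times(N-g_j)$ is parallel to $e_j$, and its tangential part is $-J(g_j-g_{j-1})=s_j(z)w_j$. So it equals $s_j(z)e_j$, and
\[
\theta_j=s_j(z)\,|w_j|+O(\eps^3)\ .
\]
Together with $\nu_j=\pm Jw_j/|w_j|+O(\eps)$, this proves the claims for $H_p$ and $S_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By \eqref{eq:taylor}, we may replace $z$ by $\frac12\II$ in Lemma~\ref{lem:leading} at a cost of $O(\eps^3)$. The leading terms of $K_p$ and $H_p$ become $\frac18\beta_w(\II,\II)$ and $\frac18\beta_w(\II,\I)$. The leading term of $S_p$ becomes the tangential tensor whose pairing with $Q$ is $\frac14\beta_w(\II,Q^*)$. Now apply Proposition~\ref{prop:mixed} to all five leading terms. The theorem follows, since $A_w=A_p+O(\eps^4)$ and, by \eqref{eq:perturb}, $W_w=W+O(\eps^3)$.
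\end{proof}

\section{Proof of existence theorems}

Being balanced imposes five equations on each vertex, whereas a vertex has only two coordinates. We get around this count in three steps. We find balanced stars of all valences from five on (Section~\ref{sec:balanced}). We show that regular subdivision makes every \emph{new} vertex asymptotically balanced, even where the parameterization has a kink (Section~\ref{sec:subdivision}). We then show that the stars at the finitely many \emph{old} vertices can be prescribed independently of each other (Section~\ref{sec:prescribe}).

\subsection{Balanced stars}\label{sec:balanced}

\begin{proposition}\label{prop:balanced}
A balanced star of valence $d$ exists if and only if $d\ge5$.
\end{proposition}

\begin{proof}
On a balanced star, $\beta$ restricts to the form $4A_\sigma D$ on quadratic forms, and this form has rank three. Since $\beta$ vanishes on linear forms, its rank is at most $d-2$. Hence $d\ge5$.

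Write $\ell(x,y)=Xx+Yy$. For the pentagon \eqref{eq:pentagon}, the determinants $a_j$ are $6,6,3,1,2$, and
\[
W=XY\big[3Y(2X+3Y)+2X(2X+3Y)-(X+3Y)^2+(X-Y)^2-(2X+Y)^2\big]=0\ .
\]

Now let $d=m+5$ with $m\ge1$. For $\mu,t>0$, let $F_m(\mu,t)$ be the path
\[
(1,0),\ (\xi_0,t),\ \dots,\ (\xi_m,t),\ (-1,0)\ ,\qquad\xi_i=\frac\mu2-\frac{i\mu}m\ .
\]
Its first edge contributes $X(\frac\mu2X+tY)\big((\frac\mu2-1)X+tY\big)^2/t$ to \eqref{eq:W}, and its last edge contributes the same with $Y$ replaced by $-Y$. The sum of these two terms is
\[
\mu\big(\tfrac\mu2-1\big)^2X^4/t+(3\mu-4)\,t\,X^2Y^2\ .
\]
Using $3\xi\xi'(\xi-\xi')=\xi^3-\xi'^3-(\xi-\xi')^3$, we find that the other edges contribute
\[
\frac{X^2}t\sum_{i=0}^{m-1}(\xi_iX+tY)(\xi_{i+1}X+tY)(\xi_i-\xi_{i+1})=\Big(\frac{\mu^3}{12}-\frac{\mu^3}{3m^2}\Big)\frac{X^4}t+\mu t\,X^2Y^2\ .
\]
The whole path therefore contributes
\[
G_m(\mu)\,X^4/t+4t(\mu-1)\,X^2Y^2\ ,\qquad G_m(\mu)=\mu-\mu^2+\tfrac13(1-m^{-2})\mu^3\ .
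\]
Reflection in the origin does not change the contribution of a path. For $\mu>1$, the paths $F_m\big(\frac12,2(\mu-1)\big)$ and $-F_1(\mu,1)$ together form a star of valence $m+5$, and its quartic is
\[
\Big(\frac{G_m(\frac12)}{2(\mu-1)}-\mu(\mu-1)\Big)X^4\ .
\]
Since $G_m(\frac12)>0$, this vanishes for some $\mu>1$.
\end{proof}

\subsection{Estimates for regular subdivisions}\label{sec:subdivision}

A \emph{smooth triangulation} is a homeomorphism $\Phi:|\cK|\to M$ from a finite simplicial complex that restricts to a smooth embedding on each closed triangle. Every $M$ has one \citep{Wh40}. The $n$-fold \emph{regular subdivision} $\cK_n$ cuts each triangle into $n^2$ triangles by lines parallel to its sides. We put $\T_n=\Phi(\cK_n)$.

At any $x\in|\cK|$, the images of the triangles containing $x$ have tangent cones at $\Phi(x)$. Because $\Phi$ is a homeomorphism, these cones cover $T_{\Phi(x)}M$ and have disjoint interiors. In particular, at a vertex $q$ of $\cK$ the images under $d\Phi$ of the edge vectors form a star, the \emph{tangent star} $\tau_q$.

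\begin{proposition}\label{prop:subdivision}
For large $n$, the $\T_n$ form a shape regular sequence with edge lengths comparable to $1/n$. If $p=\Phi(q)$ for a vertex $q$ of $\cK$, then $W_p=n^{-2}W_{\tau_q}+O(n^{-3})$. At all other vertices, $W_p=O(n^{-3})$ uniformly.
\end{proposition}

The reason is that the quartic of a lattice hexagon already cancels over each half. A \emph{half hexagon} is a path $(v,\,v',\,v'-v,\,-v)$ with $\det(v,v')>0$.

\begin{lemma}\label{lem:half}
A half hexagon contributes zero to \eqref{eq:W}.
\end{lemma}
\begin{proof}
The three determinants are equal. With $x=\ell(v)$ and $y=\ell(v')$, the numerators add up to $xy(y-x)^2+y(y-x)x^2-(y-x)xy^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subdivision}]
Let $x$ be a vertex of $\cK_n$ and $p=\Phi(x)$. Each neighbor of $x$ lies with $x$ in a closed triangle of $\cK$, and has the form $x+E_j/n$ for an edge vector $E_j$ of that triangle. Taylor's theorem on this triangle gives
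\[
\sigma_p=\tau_x/n+O(n^{-2})\ ,\qquad\tau_x:=\big(d\Phi_x(E_j)\big)_j\ ,
\]
uniformly in $x$ and $n$. By the observation on tangent cones, $\tau_x$ is a star. Its lengths and determinants are bounded above and away from zero, since $\Phi$ embeds each of finitely many compact triangles. This proves the first claim, and \eqref{eq:perturb} gives $W_p=n^{-2}W_{\tau_x}+O(n^{-3})$.

If $x$ lies inside a triangle of $\cK$, then $\tau_x$ is a linear image of a regular hexagon and so consists of two half hexagons. If $x$ lies inside an edge of $\cK$, then each of the two adjacent triangles supplies one half hexagon, with $\pm v$ the derivative of $\Phi$ along that edge. In both cases $W_{\tau_x}=0$ by Lemma~\ref{lem:half}.
\end{proof}

\subsection{Prescribing tangent stars}\label{sec:prescribe}

A star is \emph{acute} if all triangles $(0,v_j,v_{j+1})$ are acute. Following \citet{Wa26}, we call a smooth triangulation \emph{pointwise acute} for a metric if, at every point of every closed triangle of $\cK$, the differential of $\Phi$ maps that triangle to an acute one.

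\begin{proposition}\label{prop:prescribe}
Let $q$ be a vertex of $\cK$, and let $\sigma$ be a star in $V=T_{\Phi(q)}M$ with the same valence and orientation as $\tau_q$. Then $\Phi$ can be changed in an arbitrarily small neighborhood of $q$, keeping $\Phi(q)$ fixed, into a smooth triangulation with tangent star $\sigma$ at $q$. If $\Phi$ is pointwise acute and $\sigma$ is acute, then the new triangulation can be chosen pointwise acute.
\end{proposition}

\begin{lemma}\label{lem:path}
Any two stars of equal valence in an oriented plane are joined by a smooth path of stars. If both are acute, then the path can be chosen to consist of acute stars.
\end{lemma}
\begin{proof}
A star is described by the direction of $v_1$, by angles $\gamma_j\in(0,\pi)$ with sum $2\pi$, and by the numbers $r_j=\log|v_j|$. It is acute if and only if $\gamma_j<\frac\pi2$ and $|r_{j+1}-r_j|<-\log\cos\gamma_j$ for all $j$. In both stars, first scale all $r_j$ linearly to zero. Then interpolate the angles linearly, and rotate. The resulting path is smooth after reparameterization.
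\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prescribe}]
Let $(v_j(t))$, $t\in[0,1]$, be a path from $\tau_q$ to $\sigma$ as in Lemma~\ref{lem:path}. The vectors $v_j(0)$ divide $V$ into sectors. We identify a neighborhood of $q$ in $|\cK|$ with a neighborhood of $0$ in $V$, using the map that is affine on triangles and sends the edge vectors to the $v_j(0)$. On $M$ we use normal coordinates at $\Phi(q)$. Then $\Phi$ is smooth on each closed sector, and its differential at $0$ is the identity.

We first make $\Phi$ equal to the identity near $0$. Let $\zeta$ be a smooth function that is $1$ for $|x|\le1$ and $0$ for $|x|\ge2$, and put
\[
\Phi_r(x)=x+\big(1-\zeta(x/r)\big)\big(\Phi(x)-x\big)\ .
\]
On the disk $|x|\le2r$, the map $\Phi_r-\mathrm{id}$ has Lipschitz constant $O(r)$. So for small $r$, the map $\Phi_r$ embeds this disk. It agrees with $\Phi$ on the boundary circle, and hence maps the disk onto the same Jordan domain. Thus $\Phi_r$ is a smooth triangulation, and it is the identity for $|x|\le r$.

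Next, let $\Lambda_t$ be the homeomorphism of $V$ that is linear on each sector and sends $v_j(0)$ to $v_j(t)$. These maps are uniformly bi-Lipschitz, and $|\Lambda_tx-\Lambda_sx|\le C|t-s||x|$. It follows that $t\mapsto\log|\Lambda_t^{-1}y|$ is Lipschitz, uniformly in $y\ne0$. Choose a smooth $\omega:\R\to[0,1]$ that is $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For small $\lambda>0$, put
\[
\Psi(x)=\Lambda_{t(x)}\,x\ ,\qquad t(x)=\omega(\lambda\log|x|)\ ,\qquad\Psi(0)=0\ .
\]
Then $\Psi=\Lambda_1$ near $0$, and $\Psi$ is the identity for $|x|\ge e^{-1/\lambda}$. On each closed sector, $\Psi$ is smooth and
\begin{equation}\label{eq:dPsi}
d\Psi_x=\Lambda_{t(x)}+O(\lambda)\ ,
\end{equation}
so $d\Psi$ is invertible for small $\lambda$. For $y\ne0$, the solutions of $\Psi(x)=y$ are the points $\Lambda_t^{-1}y$ for which $t$ is a fixed point of $t\mapsto\omega(\lambda\log|\Lambda_t^{-1}y|)$. For small $\lambda$ this map is a contraction of $[0,1]$. Hence $\Psi$ is bijective, and so it is a homeomorphism.

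Once $e^{-1/\lambda}<r$, we may replace $\Phi_r$ by $\Psi$ on the disk $|x|\le r$. The result is a smooth triangulation with tangent star $\sigma$. Wherever we have changed $\Phi$, the new differential is within $O(r+\lambda)$ of some $\Lambda_t$ by \eqref{eq:dPsi}, and the metric is within $O(r)$ of its value at $\Phi(q)$. Acuteness is an open condition and the path is compact, so the last claim follows.
\end{proof}

\subsection{Assembling universal triangulations}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Smooth triangulations with all valences at least five exist. Indeed, take any smooth triangulation, and subdivide each triangle according to the Schlegel diagram of the icosahedron. The new vertices have valence five, and the old valences are multiplied by four.

Let $\Phi$ be any smooth triangulation with all valences at least five. By Propositions~\ref{prop:balanced} and~\ref{prop:prescribe}, we can change $\Phi$ in disjoint neighborhoods of the vertices so that every tangent star is balanced. By Proposition~\ref{prop:subdivision}, the regular subdivisions then satisfy $W_p=O(n^{-3})$ at every vertex. No immersion has been used so far.

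Given an immersion $f$, passing to the induced inner product multiplies $W_p$ by a bounded factor. So all error terms in Theorem~\ref{thm:local} are $O(n^{-3})$, and $A_p^\circ=A_p+O(n^{-3})$. Dividing by $A_p$ or $A_p^\circ$, both comparable to $n^{-2}$, gives \eqref{eq:main}.

Finally, suppose that infinitely many members of a shape regular sequence have a vertex of valence at most four. Then there is a limit star of valence at most four. It is not balanced by Proposition~\ref{prop:balanced}, so each of (b)--(e) in Theorem~\ref{thm:criterion} fails.
\end{proof}

\subsection{Assembling acute triangulations}

For a single immersion, less than a balanced star is needed. We call a star in $T_pM$ \emph{principal} if its quartic has the form $cX^2Y^2$, where $X$ and $Y$ are the values of $\ell$ on an orthonormal pair of principal directions.

\begin{lemma}\label{lem:principal}
If $W=cX^2Y^2+O(\eps^3)$ in Theorem~\ref{thm:local}, then $K_p$, $H_p$, $S_p$, and $L_pu$ equal $A_p^\circ$ times their smooth counterparts, up to the remainders of order $\eps^3$ stated there.
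\end{lemma}
\begin{proof}
The quartic $cX^2Y^2$ pairs $P$ and $Q$ to $\frac c6(P_{11}Q_{22}+P_{22}Q_{11}+4P_{12}Q_{12})$. This equals $\frac c6D(P,Q)$ whenever $P$ is diagonal, and both $\I$ and $\II$ are diagonal. So in all five formulas of Theorem~\ref{thm:local}, the effect of $W$ is to replace $A_p$ by $A_p-\frac c{24}$.
\end{proof}

\begin{remark*}
A star with four edges along the principal directions is principal, whatever their lengths. This accounts for the role of curvature lines and circumcentric areas in \citet{BPW10}. Similarly, if $\II$ is a multiple of $\I$, then Theorem~\ref{thm:local} shows that $K_p/A_p^\circ$ and $H_p/A_p^\circ$ converge for every $W$. This accounts for the round sphere.
\end{remark*}

\begin{lemma}\label{lem:acuteStars}
There are acute principal stars of valence five, six, and seven.
\end{lemma}
\begin{proof}
For valence six, take the regular hexagon. For the other two we use stars that are symmetric under $x\mapsto-x$, and we list only the vertices with $x\ge0$. The quartic of such a star is even in $X$, and hence in $Y$. So it suffices that the coefficients $W_X$ of $X^4$ and $W_Y$ of $Y^4$ vanish.

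For valence five, take $(0,-t)$, $(1,-\eta)$, $(s,1)$ with the exact values $s=\frac{10}{21}$, $\eta=0.441$, and $t=1.751$. Then $1+s\eta=1.1^2$, $\ 1-s=1.1\,s$, and $1+\eta=1.1\,(t-\eta)$. Hence
\[
\tfrac12W_X=\frac{s(1-s)^2}{1+s\eta}-s^3=0\ ,\qquad\tfrac12W_Y=\eta(t-\eta)^2-\frac{\eta(1+\eta)^2}{1+s\eta}=0\ .
\]
For valence seven, take $(0,-t)$, $(\frac7{10},-\frac{26}{45})$, $(1,-\frac19)$, $(\frac35,1)$. The determinants are $\frac{7t}{10}$, $\frac12$, $\frac{16}{15}$, and, for the top triangle, $\frac65$. We obtain
\[
\tfrac12W_X=0.126+0.09-0.216=0\ ,\qquad\tfrac12W_Y=\tfrac{52}{63}\big(t-\tfrac{26}{45}\big)^2+\tfrac{2548}{91125}-\tfrac{125}{972}\ .
\]
The last expression is negative for $t=0.9$ and positive for $t=1$. We let $t$ be a zero in between.

A triangle $(0,v,v')$ is acute if and only if $0<v\cdot v'<\min(|v|^2,|v'|^2)$. In both stars, all products of consecutive vectors lie in $(0,0.8)$, and all squared lengths exceed $0.8$.
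\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acute}]
We equip $M$ with the induced metric and use the following theorem of \citet{CdVM90}. For every $\eta>0$, a closed oriented Riemannian surface has a geodesic triangulation whose triangles have diameter less than $\eta$ and angles in $[\frac{2\pi}7-\eta,\frac{2\pi}5+\eta]$. For small $\eta$, all valences are then five, six, or seven.

We parameterize the triangle with vertices $q_0,q_1,q_2$ by sending barycentric coordinates $(\lambda_i)$ to the minimizer of $\sum_i\lambda_i\,\mathrm{dist}(\cdot,q_i)^2$ \citep{Ka77}. On the edges these maps are geodesics of constant speed, so they fit together. After rescaling a triangle to unit diameter, the metric in normal coordinates tends smoothly to the Euclidean one as $\eta\to0$. By the implicit function theorem, the parameterization becomes $C^1$-close to an affine map onto a Euclidean triangle with nearly the same angles. For small $\eta$, we thus obtain a pointwise acute smooth triangulation.

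By Lemma~\ref{lem:acuteStars} and Proposition~\ref{prop:prescribe}, we can make all tangent stars principal while keeping the triangulation pointwise acute. Let $\T_n$ be the regular subdivisions of the resulting $\Phi$. Enlarged by the factor $n$, each inscribed triangle differs by $O(1/n)$ from a congruent copy of the image of a triangle of $\cK$ under a differential of $f\circ\Phi$. By compactness, its angles are at most $\frac\pi2-\delta$ for some $\delta>0$ and all large $n$. In particular, $A_p^\circ$ is comparable to $n^{-2}$. By Proposition~\ref{prop:subdivision}, Lemma~\ref{lem:principal} applies at every vertex, with $c=0$ at the new ones. Dividing by $A_p^\circ$ completes the proof.
\end{proof}

\section{Proof of optimality}

\paragraph*{Basic assumption}
Throughout this section, $\T_n$ is a shape regular sequence such that
\begin{equation}\label{eq:super}
\max_p\,\eps_p^{-1}\,|H_p/A_p-H(p)|\to0\qquad\text{for every smooth immersion.}
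\end{equation}
We show that this forces $\chi(M)=0$. The first step is local.

\begin{proposition}\label{prop:rigid}
Every limit star has valence at least six. Every limit star of valence six satisfies $v_{j-1}+v_{j+1}=v_j$ for all $j$.
\end{proposition}

\begin{lemma}\label{lem:cubic}
Every limit star $\sigma$ is balanced and satisfies $\beta(\Gamma,Q)=0$ for all cubic forms $\Gamma$ and all quadratic forms $Q$.
\end{lemma}
\begin{proof}
Let $\sigma$ arise from vertices $p_n\to p$, and write $\eps=\eps_{p_n}$. We claim that $W_{p_n}=O(\eps^3)$. Otherwise there is a subsequence along which $\|W_{p_n}\|/\eps^3\to\infty$ and $W_{p_n}/\|W_{p_n}\|$ converges to a nonzero quartic $W_\infty$. By \eqref{eq:super} and Theorem~\ref{thm:local}, $W_{p_n}(\I,\II)=O(\eps^3)$ for every immersion. Lemma~\ref{lem:jets} then gives $W_\infty(P,Q)=0$ for all positive definite $P$ and all $Q$. Positive definite forms span the space of quadratic forms, so $W_\infty=0$, a contradiction. In particular, $\sigma$ is balanced.

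Now take the immersion of Lemma~\ref{lem:jets} with data $(P,0,\Gamma)$. At $p_n$, the heights of Section~\ref{sec:estimates} are $z_j=\frac12\II_n(w_j)+\Gamma_n(w_j)+O(\eps^4)$, where $\II_n\to0$ and $\Gamma_n\to\Gamma$. Lemma~\ref{lem:leading} and Proposition~\ref{prop:mixed} give
\[
H_{p_n}-A_{p_n}H(p_n)=-\tfrac18W_w(\I,\II_n)+\tfrac14\beta_w(\Gamma_n,\I)+O(\eps^4)\ .
\]
The left side is $o(\eps^3)$ by \eqref{eq:super}. So is the first term on the right, because $W_w=O(\eps^3)$ and $\II_n\to0$. The second term is homogeneous of degree three in $w$. Dividing by $\eps^3$, we obtain $\beta(\Gamma,P)=0$ on $\sigma$. A change of inner product only multiplies $\beta$ by a positive number, so the claim follows by linearity in $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Since the star is balanced, $d\ge5$, and the functionals $\beta(Q,\cdot)$ on $\R^d$ span a space of dimension three. Their common kernel $Z$ has dimension $d-3$. By Lemma~\ref{lem:cubic}, it contains the values of all linear and all cubic forms. Suppose that the $v_j$ lie on exactly $k$ lines through the origin. Each line carries at most two of them, so $k\ge3$. The values of the cubic forms span a space of dimension $\min(k,4)$. Hence $d\ge6$.

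If $d=6$, then $k=3$, so $v_{j+3}=-\lambda_jv_j$ with $\lambda_j>0$. Moreover, the cubic forms fill $Z$, so every linear form agrees on the star with a cubic form. This gives $\lambda_j=\lambda_j^3$, that is, $\lambda_j=1$. Now choose $\ell\ne0$ with $\ell(v_j)=0$. Then
\[
0=W_\sigma(\ell)=\frac2{a_{j+1}}\,\ell(v_{j+1})\,\ell(v_{j+2})\,\ell(v_{j+2}-v_{j+1})^2\ .
\]
So $v_{j+2}-v_{j+1}$ is parallel to $v_j$ for every $j$. Thus $v_j-v_{j+1}$ is parallel to $v_{j-1}$, and $v_j-v_{j-1}$ is parallel to $v_{j-2}=-v_{j+1}$. This means that $v_j=v_{j-1}+v_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Assume \eqref{eq:super}. By Proposition~\ref{prop:rigid}, all valences $d_p$ in $\T_n$ are at least six when $n$ is large. Euler's formula $\sum_p(6-d_p)=6\chi(M)$ then excludes $\chi(M)>0$. Suppose that $\chi(M)<0$. Then $\T_n$ has at least one and at most $6|\chi(M)|$ vertices of valence greater than six. Let $p_n$ be one of them; we may assume that $p_n\to p$.

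We pass to a limit at the scale of $p_n$. The valences are bounded, and the sizes of adjacent stars differ by a factor of at most $\rho$. So along a diagonal subsequence, the combinatorial ball of each fixed radius about $p_n$ stabilizes, and the positions $\eps_{p_n}^{-1}\exp_{p_n}^{-1}(q)$ of its vertices converge. We obtain a connected triangulated surface $\T_\infty$ without boundary and a piecewise linear map $\pi:\T_\infty\to T_pM$. This map sends each vertex star to a translate of a multiple of a limit star, so it is a local homeomorphism. We give $\T_\infty$ the pulled back flat metric. All valences in $\T_\infty$ are at least six, and the set of vertices of larger valence is finite and nonempty.

By Proposition~\ref{prop:rigid}, the two triangles at an edge form a parallelogram whenever one endpoint has valence six. Only finitely many edges are exceptions. Removing them from the dual graph leaves finitely many components, so there are only finitely many congruence classes of triangles. Hence $\T_\infty$ is complete. The local isometry $\pi$ is therefore a covering of the plane, and thus a homeomorphism.

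Now take a disk that contains all exceptional edges. Its exterior is connected, so by the parallelogram property $\T_\infty$ coincides there with a single lattice triangulation. Consider a large lattice hexagon around the disk. Both $\T_\infty$ and the lattice triangulate it, and they agree near its boundary. By Euler's formula, the sum of $6-d_q$ over the interior vertices is the same for both. This sum is negative for $\T_\infty$ and zero for the lattice, a contradiction.
\end{proof}

\begin{remark*}
The hypothesis $\chi(M)\ne0$ is needed. The torus and the Klein bottle have flat metrics with equilateral triangulations. In a flat chart, the neighbors of a vertex $x$ of the $n$-fold subdivision are the points $x+rv_j$, where $r=1/n$ and $(v_j)$ is a regular hexagon. The four quotients in \eqref{eq:main} extend smoothly to $r=0$, where they take the correct values, and they are even in $r$. For smooth data the errors are thus $O(n^{-2})$, in agreement with \citet{Xu04,Xu06a}.
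\end{remark*}

\end{document}
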